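\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
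\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Weil algebras of a multiple Lie algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meinrenken and Pike characterized double Lie algebroids through differentials and Gerstenhaber brackets on three Weil algebras. We prove such a theorem for $n$-fold vector bundles $D$, for all $n$. It shows that defining $n$-fold Lie algebroids by Mackenzie's bialgebroid conditions agrees with Voronov's definition by homological vector fields, as Voronov expected. The theorem is not confined to $D$ and its $n$ duals. We construct a Weil algebra for each self-dual simplicial complex on $n+1$ points, and show that on any one of them an $n$-fold Lie algebroid structure amounts to a Gerstenhaber bracket, a derivation and a curvature term. There are $4,12,81,2646$ such algebras for $n=2,3,4,5$. When no building bundle of $D$ is zero, they account for all natural polarizations of $T^*D$. The curvature can be dispensed with in general only for $D$ and its duals.
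\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
There are several ways of saying that two $\VB$-algebroid structures on a double vector bundle $D$ form a \emph{double Lie algebroid}. Mackenzie's definition \cite{Mac11} asks that the two duals of $D$ be a Lie bialgebroid over the dual of the core. Voronov \cite{Vor12} showed that this amounts to the commutativity of two homological vector fields on a supermanifold. Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} expressed it, after a choice of splitting, as a list of equations between two representations up to homotopy.

Meinrenken and Pike \cite[Theorems I, II]{MP} attached a bigraded \emph{Weil algebra} to $D$ and to each of its duals. They proved that the two structures become two differentials on the first algebra, and a differential and a Gerstenhaber bracket on each of the others. Mackenzie's condition then says that the differentials commute, or equivalently that the differential is a derivation of the bracket.

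For $n$-fold vector bundles, Voronov took his characterization as the definition, and stated the expectation that it is equivalent to a definition by duals and bialgebroids \cite[Section 6]{Vor12}. An $n$-fold version of the Weil algebra is likewise anticipated in \cite{MP}. We shall establish both. It turns out that $D$ and its $n$ duals supply only a small part of the algebras on which the theorem holds, and our main purpose is to describe the whole family.

Let $E\to M$ be a multiple vector bundle, with its vector bundle structures labelled by a finite ordered set $N$. For $I\subseteq N$ let $e_I=\sum_{i\in I}e_i\in\Z^N$, and put $\one=e_N$. The functions on $E$ that are homogeneous of degree $e_I$ are the sections of a vector bundle $S^I(E)\to M$.
\medskip

\noindent{\bf Definition.} The \emph{Weil algebra} $\W(E)$ is the algebra of sections of the bundle of super-commutative algebras generated by the $S^I(E)$, $I\neq\emptyset$, placed in degree $e_I$, subject to the relations
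\[ f\cdot g=\sgn(I,J)\,fg,\qquad f\in S^I(E),\quad g\in S^J(E),\quad I\cap J=\emptyset. \]
Here $fg\in S^{I\cup J}(E)$ is the product of functions, and $\sgn(I,J)$ is the sign of the shuffle of $I$ and $J$.
\medskip

Now let $D\to M$ be an $n$-fold vector bundle, $n\ge1$, and put $N=\{0,1,\dots,n\}$. The cotangent bundle $T^*D$ is an $N$-fold vector bundle, whose sides are $D^{(0)}=D$ and the $n$ duals $D^{(1)},\dots,D^{(n)}$. Any two sides $D^{(i)},D^{(j)}$ are dual vector bundles over their intersection $B_{ij}$. A \emph{structure of type $i$} is a Poisson structure $\pi_i$ on $D^{(i)}$ that is linear in all $n$ directions. We call $\pi_i$ and $\pi_j$ \emph{compatible} if they define a Lie bialgebroid over $B_{ij}$. An \emph{$n$-fold Lie algebroid} is given by pairwise compatible structures of types $1,\dots,n$. In other words, $D$ has $n$ Lie algebroid structures, any two of which form a double Lie algebroid in Mackenzie's sense.

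A \emph{self-dual complex} on $N$ is a family $K$ of subsets of $N$, closed under taking subsets, that contains exactly one of $I$ and $N\setminus I$ for every $I$. We will see that $K$ determines a Lagrangian fibration
\[ T^*D\longrightarrow D^K \]
onto an $N$-fold vector bundle. The \emph{principal} complexes $K_i=\{I: i\notin I\}$ give $D^{K_i}=D^{(i)}$. For $\Lambda\subseteq N$, a \emph{curved structure of type $\Lambda$} on $\W(D^K)$ is a triple
\[ b=\sum_{i\in\Lambda}b_i,\qquad \dd=\sum_{i\in\Lambda}\dd_i,\qquad \phi=\sum_{i\in\Lambda}\phi_i, \]
with components of degrees $e_i-\one$, $e_i$ and $e_i+\one$ respectively. Here $b$ is a Gerstenhaber bracket, $\dd$ is a derivation of the product and of $b$, and $\phi\in\W(D^K)$ satisfies
\begin{equation}\label{eq:curved}
\dd^2=b(\phi,\cdot),\qquad \dd\phi=0 .
\end{equation}
Our first result concerns a single structure.
\bigskip

\noindent{\bf Theorem I.} Let $D$ be an $n$-fold vector bundle, $i\ne k$ elements of $N$, and $K$ a self-dual complex on $N$. The following data are equivalent:
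\begin{enumerate}
\item a structure of type $i$,
\item a multilinear Lie algebroid structure on $D^{(k)}\to B_{ik}$,
\item a differential $\dd_i$ of degree $e_i$ on $\W(D^{(k)})$,
\item a Gerstenhaber bracket $b_i$ of degree $e_i-\one$ on $\W(D^{(i)})$,
\item a curved structure $(b_i,\dd_i,\phi_i)$ of type $\{i\}$ on $\W(D^K)$.
\end{enumerate}
\bigskip

The correspondence with (e) uses a splitting of $D$. The bracket is independent of this choice, and the other two terms change by an explicit twist (Proposition \ref{prop:twist}). The second result describes compatibility.
\bigskip

\noindent{\bf Theorem II.} Let $\pi_i$ be structures of type $i$, for $i$ in a subset $\Lambda\subseteq N$. For any $k\in N$ and any self-dual complex $K$, the following are equivalent:
\begin{enumerate}
\item the $\pi_i$ are pairwise compatible,
\item the differentials $\dd_i$, $i\in\Lambda\setminus\{k\}$, on $\W(D^{(k)})$ super-commute and, if $k\in\Lambda$, are derivations of the bracket $b_k$,
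\item the sum of the triples $(b_i,\dd_i,\phi_i)$ is a curved structure on $\W(D^K)$.
\end{enumerate}
\bigskip

For $n=2$ and $\Lambda=\{1,2\}$, the equivalence (a)$\Leftrightarrow$(b) is the theorem of Meinrenken and Pike; the case of three structures on a double vector bundle is treated in \cite{BCH}. For $\Lambda=\{1,\dots,n\}$ and $k=0$, condition (b) is Voronov's definition, so his expectation holds for multiple vector bundles over ordinary manifolds. When $n=2$ there is exactly one non-principal complex, and for it (c) is the description by representations up to homotopy (Section \ref{subsec:ruth}). For larger $n$ the number of complexes grows doubly exponentially.

The third result says that this family cannot be enlarged. By a \emph{polarization} of $T^*D$ we mean a Lagrangian distribution that is invariant under all positive scalar multiplications; integrability is not assumed. A polarization or a submanifold is \emph{natural} if it is preserved by the cotangent lifts of all infinitesimal automorphisms of $D$.
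\bigskip

\noindent{\bf Theorem III.} Suppose that $M$ is connected and that no building bundle of $D$ is zero.
\begin{enumerate}
\item The natural polarizations of $T^*D$ are exactly the vertical bundles of the fibrations $T^*D\to D^K$, and these are pairwise distinct.
\item The fibration $T^*D\to D^K$ has a section with natural image if and only if $K$ is principal.
\end{enumerate}
Furthermore, for each non-principal $K$ there is an $n$-fold Lie algebroid for which $\phi\ne0$, whichever splitting is used.
\bigskip

The proofs draw on the following earlier ideas. Grabowski and Rotkiewicz \cite{GR} described the duals of $D$ as the sides of $T^*D$, and encoded multiple Lie algebroids in Voronov's sense by Hamiltonians on the associated supermanifold. The sign rule of Section \ref{sec:weil} comes from \cite{CGP}; for symplectic structures with this rule see \cite{BG}. Derived brackets are due to Kosmann-Schwarzbach \cite{KS96}. Equations \eqref{eq:curved} and their twists are modelled on Roytenberg's quasi-Lie bialgebroids \cite{Roy}. It is also known that expanding a Hamiltonian along a Lagrangian submanifold gives brackets of all arities \cite{CF,Vor05}.

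To our knowledge, the bundles $D^K$ for general $K$, the absence of higher brackets on their Weil algebras, and Theorem III are new. Nor are we aware of an earlier proof of the equivalence with Mackenzie's conditions for $n\geq3$.

Sections \ref{sec:mvb} and \ref{sec:weil} set up multiple vector bundles and their Weil algebras, and Section \ref{sec:pol} constructs $D^K$. Theorems I and II are proved in Section \ref{sec:main}, and Theorem III in Section \ref{sec:nat}. Section \ref{sec:app} contains examples and applications.

\section{Multiple vector bundles}\label{sec:mvb}
\subsection{Definitions}
Following \cite{GR}, an \emph{$N$-fold vector bundle} is a manifold $E$ with vector bundle structures labelled by $i\in N$, whose scalar multiplications $\kappa^i_t$ commute. Its base $M$ is the image of $\prod_i\kappa_0^i$. By \cite[Section 4]{GR}, over small open sets $U\subseteq M$ there are trivializations
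\[ E|_U\cong U\times\prod_{\emptyset\ne I\subseteq N}\R^{r_I} \]
in which the linear coordinates on $\R^{r_I}$ are homogeneous of degree $e_I$. We say that these coordinates have \emph{support} $I$. Coordinates on $U$ have support $\emptyset$.

By Taylor's theorem, a smooth function that is homogeneous of degree $p\in\Z^N$ is a polynomial in the fiber coordinates, and it vanishes if some $p_i$ is negative. We call $p_i$ its \emph{$i$-degree} and $|p|=\sum p_i$ its total degree. The homogeneous functions span a graded algebra $\cS(E)$. Those of degree $e_I$ will be called \emph{multilinear}. They involve only coordinates with support in $I$, and they are the sections of a vector bundle $S^I(E)\to M$.

All operators below are local over $M$. Using cut-off functions on $M$, we may therefore compute with coordinates as if they were globally defined.

\subsection{Splittings}
For $I\neq\emptyset$, the products of elements of $S^J(E)$ and $S^{I\setminus J}(E)$, with $\emptyset\ne J\subsetneq I$, span a subbundle of $S^I(E)$. The quotient $V^I(E)$ has the coordinates of support $I$ as a local frame. We call the $V^I(E)$ the \emph{building bundles}; the term is also used for their duals.

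A \emph{splitting} of $E$ is a choice of right inverses to the quotient maps $S^I(E)\to V^I(E)$. It lifts local frames of the building bundles to functions on $E$. These are again fiber coordinates, since the change of variables is triangular with respect to $|I|$. We call them \emph{split coordinates}. Thus a splitting identifies $E$ with the fiber product of the bundles $V^I(E)^*$; compare \cite{HJ}.

\subsection{The cotangent bundle and the duals}\label{subsec:duals}
Let $D$ be a $\{1,\dots,n\}$-fold vector bundle, and put $\TT=T^*D$ and $N=\{0,\dots,n\}$. Let $\kappa^0_t$ be the scalar multiplication of $T^*D\to D$. For $i\ge1$, define $\kappa^i_t$ on $\TT$ as the cotangent lift of $\kappa^i_t$ on $D$ followed by $\kappa^0_t$. This extends smoothly to $t=0$ and makes $\TT$ an $N$-fold vector bundle \cite[Theorem 5.2]{GR}. Indeed, coordinates on $D$ give Darboux coordinates on $\TT$, and the conjugate of a coordinate with support $I$ has support $I^c=N\setminus I$. In particular, the canonical Poisson bracket $\{\cdot,\cdot\}$ has degree $-\one$.

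Put
\[ D^{(i)}=\kappa^i_0(\TT),\qquad B_{ij}=\kappa_0^i\kappa_0^j(\TT)\quad(i\ne j). \]
Functions on $D^{(i)}$ are the functions on $\TT$ of $i$-degree $0$. Let $L_i$ and $L_j$ be the duals of the vector bundles $D^{(i)}\to B_{ij}$ and $D^{(j)}\to B_{ij}$. Their sections are the functions on $\TT$ of $(i,j)$-degree $(0,1)$ and $(1,0)$, respectively. For degree reasons these commute with all functions on $B_{ij}$. Hence the Poisson bracket defines a pairing
\begin{equation}\label{eq:pairing}
L_j\times_{B_{ij}}L_i\to\R ,
\end{equation}
which is nondegenerate, as one sees in Darboux coordinates. It identifies $D^{(j)}$ with the dual of $D^{(i)}$, compatibly with the remaining scalar multiplications. For $i=0$ this is the usual description of the dual of $D\to\kappa_0^j(D)$ by restriction of covectors to the fibers.

For $i,j\ge1$, regard $D$ as a double vector bundle in the directions $i,j$. Then $B_{ij}$ is the dual of its core, and \eqref{eq:pairing} corresponds, up to sign, to Mackenzie's pairing of its two duals \cite{Mac99}. To check this, let $u,v,w$ be the coordinates on $D$ of $(i,j)$-degrees $(1,0),(0,1),(1,1)$, and let $\bar u,\bar v,\bar w$ be their conjugates. The fiber coordinates over $B_{ij}$ are $(\bar u,v)$ on $D^{(i)}$ and $(u,\bar v)$ on $D^{(j)}$. Mackenzie's pairing is
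\[ (\bar u u+\bar w w)-(\bar v v+\bar w w)=\bar u u-v\bar v, \]
in agreement with $\{\bar u,u\}=1$ and $\{v,\bar v\}=-1$.

\subsection{Compatible structures}\label{subsec:compatible}
A structure of type $i$ is a Poisson structure $\pi_i$ on $D^{(i)}$ whose bracket $\{\cdot,\cdot\}_{\pi_i}$ has degree $e_i-\one$. For $j\ne i$ it makes $L_i\cong D^{(j)}$ a Lie algebroid over $B_{ij}$, with bracket and anchor given by $\{\cdot,\cdot\}_{\pi_i}$ on linear and basic functions.

We call a Lie algebroid structure on $D^{(j)}\to B_{ij}$ \emph{multilinear} if it is a $\VB$-algebroid with respect to each $\kappa^l$, $l\ne i,j$. By a theorem of Mackenzie \cite{Mac11} (see also \cite[Theorem 6.1]{MP}), a Lie algebroid structure on a double vector bundle is a $\VB$-algebroid structure if and only if the dual Poisson structure is linear in both directions. Applied to each $l$, this gives the equivalence of (a) and (b) in Theorem I.

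\begin{definition}
Structures $\pi_i,\pi_j$ with $i\ne j$ are \emph{compatible} if $(L_i,L_j)$ is a Lie bialgebroid \cite{MX,KS95} for the pairing \eqref{eq:pairing}. That is, the Chevalley--Eilenberg differential of $L_j$ is a derivation of the Schouten bracket on $\Gamma(\wedge L_i)$.
\end{definition}

The condition does not depend on the sign of the pairing. For $i,j\geq1$ it is therefore Mackenzie's condition that $D$ be a double Lie algebroid in the directions $i,j$.

\section{The Weil algebra}\label{sec:weil}
\subsection{Sign rules}
A \emph{sign rule} is a symmetric bilinear form $\la\cdot,\cdot\ra$ on $\Z^N$, taken modulo $2$. We will use the forms
\[ \la p,q\ra_R=\sum_{i\in R}p_iq_i\qquad(R\subseteq N) \]
and the \emph{super rule} $|p||q|$. In the following definitions, $x$ and $y$ have degrees $p$ and $q$.

A graded algebra is \emph{commutative} if $xy=(-1)^{\la p,q\ra}yx$. A \emph{derivation} of degree $r$ satisfies $\delta(xy)=\delta(x)y+(-1)^{\la r,p\ra}x\,\delta(y)$. Commutators of derivations are formed with the same sign rule, and a \emph{differential} is a derivation of square zero. A \emph{bracket of degree $c$} is a bilinear map $b$ such that $b(x,\cdot)$ is a derivation of degree $p+c$, and
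\[ b(x,y)=-(-1)^{\la p+c,\,q+c\ra}b(y,x). \]
We call $\delta$ a \emph{derivation of $b$} if
\begin{equation}\label{eq:derb}
\delta\, b(x,y)=b(\delta x,y)+(-1)^{\la r,\,p+c\ra}b(x,\delta y).
\end{equation}
The bracket is a \emph{Gerstenhaber bracket} if it satisfies the Jacobi identity, that is, if every $b(x,\cdot)$ is a derivation of $b$. For the super rule these notions depend only on total degrees, so they apply to sums of terms with the same total degree.

Our algebras will be locally free commutative over $C^\infty(U)$ on the fiber coordinates. For such an algebra, derivations and brackets are determined by their values on the coordinates, including those of $U$. These values may be prescribed freely, subject to degree and skew-symmetry. The identity \eqref{eq:derb} and the Jacobi identity may be checked on coordinates, since their defects obey a Leibniz rule in each argument.

\subsection{Definition and basic properties}
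For $R\subseteq N$, let $\W_R(E)$ be the algebra of sections of the algebra bundle generated by the $S^I(E)$, $I\ne\emptyset$, with the relations
\[ f\cdot g=(-1)^{|I\cap J\cap R|}\,g\cdot f,\qquad\text{and}\qquad f\cdot g=fg\ \text{ if }I\cap J=\emptyset, \]
for $f\in S^I(E)$ and $g\in S^J(E)$.

\begin{lemma}\label{lem:free}
Over a chart, $\W_R(E)$ is the free commutative $C^\infty(U)$-algebra on the fiber coordinates, for the sign rule $\la\cdot,\cdot\ra_R$. In particular $\W_\emptyset(E)=\cS(E)$.
\end{lemma}
\begin{proof}
A multilinear function is a unique combination of monomials in fiber coordinates with pairwise disjoint supports. Such coordinates commute in the free algebra, so the function defines an element of that algebra. This assignment respects both kinds of relations, and the resulting homomorphism is inverse to the obvious one.
\end{proof}

Given $R\subseteq R'$, call a degree $p$ \emph{thin} if $p_k\le1$ for all $k\in R'\setminus R$.

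\begin{lemma}\label{lem:thin}
The components of $\W_R(E)$ and $\W_{R'}(E)$ of any thin degree are canonically isomorphic. These isomorphisms preserve all products of thin degree.
\end{lemma}
\begin{proof}
Two letters of a word of thin degree never share an index in $R'\setminus R$. Hence the two components are quotients of the same space of words by the same relations.
\end{proof}

We pass to the super rule by Scheunert's twist \cite{Sch}. The form $\sigma(p,q)=\sum_{i>j}p_iq_j$ satisfies
\begin{equation}\label{eq:sigma}
\sigma(p,q)+\sigma(q,p)+\la p,q\ra_N=|p||q| .
\end{equation}
Therefore the new product $(-1)^{\sigma(p,q)}xy$ on $\W_N(E)$ is super-commutative. By Lemma \ref{lem:free}, the new algebra is locally free on the fiber coordinates. It satisfies the relations stated in the introduction, since $(-1)^{\sigma(e_I,e_J)}=\sgn(I,J)$ for disjoint $I,J$. As $\W(E)$ is locally generated by the same coordinates, the new algebra is $\W(E)$. For double vector bundles this is the algebra of \cite{MP}.

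\begin{remark}
The signs $\sgn(I,J)$ are those obtained by multiplying each coordinate of support $\{i_1<\dots<i_r\}$ by a product $\Pi_{i_1}\cdots\Pi_{i_r}$ of odd symbols. This is Voronov's rule for the complete parity reversion of $D$ \cite{Vor12}. So $\W(D)$ is the algebra of fiberwise polynomial functions on that supermanifold, and its homogeneous derivations are the homogeneous vector fields.
\end{remark}

\subsection{The bracket on the Weil algebra of the cotangent bundle}
Write $\cP_R=\W_R(\TT)$ and $\cP=\W(\TT)$.

\begin{proposition}\label{prop:bracket}
There is a unique Gerstenhaber bracket $\{\cdot,\cdot\}$ of degree $-\one$ on $\cP_R$ that agrees with the canonical Poisson bracket on multilinear functions. For $R\subseteq R'$, the brackets of $\cP_R$ and $\cP_{R'}$ agree on elements of thin degree.
\end{proposition}
\begin{proof}
Over a chart of $D$, define a bracket on $\cP_R$ by giving it the canonical values on Darboux coordinates. This is consistent with skew-symmetry, because $\la e_I-\one,e_{I^c}-\one\ra_R=0$. The Jacobi identity holds because these values are constants.

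The bracket of two monomials is computed by repeated use of
\begin{align*}
\{x,y\}&=-(-1)^{\la p-\one,\,q-\one\ra_R}\{y,x\},\\
\{x,yz\}&=\{x,y\}z+(-1)^{\la p-\one,\,q\ra_R}\,y\{x,z\}.
\end{align*}
If the monomials have thin degree, so do all terms that occur. Replacing $R$ by $R'$ multiplies the two signs by factors $(-1)^{(p_k-1)(q_k-1)}$ and $(-1)^{(p_k-1)q_k}$, for $k\in R'\setminus R$. If a factor of the first kind is $-1$, then $x$ and $y$ have $k$-degree $0$. If a factor of the second kind is $-1$, then $x$ and $z$ have $k$-degree $0$. In either case the bracket multiplied by that factor has $k$-degree $-1$, and so vanishes. This proves the second claim over the chart.

Taking the smaller set to be empty, we see that the local bracket is the canonical one on multilinear functions. Since these generate $\cP_R$, the bracket is unique and independent of the chart.
\end{proof}

We equip $\cP$ with the bracket
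\begin{equation}\label{eq:twistbracket}
(x,y)\longmapsto(-1)^{\sigma(p-\one,\,q-\one)}\{x,y\}_{\cP_N},
\end{equation}
again denoted $\{\cdot,\cdot\}$. It is a Gerstenhaber bracket for the super rule. Indeed, \eqref{eq:sigma} shows that if $\delta$ is a derivation of $\cP_N$ of degree $r$, then $y\mapsto(-1)^{\sigma(r,q)}\delta y$ is a derivation of $\cP$. This gives the Leibniz rule. Skew-symmetry and the Jacobi identity follow from \eqref{eq:sigma} applied to $p-\one$ and $q-\one$.

\section{Self-dual complexes and polarizations}\label{sec:pol}
Throughout this section, $K$ is a self-dual complex on $N$.

\subsection{The bundles \texorpdfstring{$D^K$}{DK}}
We shall use two combinatorial facts.

\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item Any two subsets of $N$ that are not in $K$ intersect.
\item If $K$ is not principal, then it contains every singleton.
\end{enumerate}
\end{lemma}
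\begin{proof}
If $I\notin K$ and $I\cap J=\emptyset$, then $J\subseteq I^c\in K$. This gives (a). If $\{i\}\notin K$, then $\{i\}^c\in K$, so $K_i\subseteq K$. Both families have $2^n$ members, hence $K=K_i$.
\end{proof}

Call a Darboux coordinate a \emph{position} if its support is in $K$, and a \emph{momentum} otherwise. Each conjugate pair consists of one position and one momentum, and the coordinates on $M$ are positions. Since $K$ is closed under subsets, the transition functions for positions involve only positions. They define an $N$-fold vector bundle $D^K\to M$, together with a projection $\TT\to D^K$ whose fibers are Lagrangian.

Let $\cQ$ stand for $\cP$ or for any $\cP_R$, with its sign rule. Let $\cA\subseteq\cQ$ be the corresponding algebra $\W(D^K)$ or $\W_R(D^K)$. It is the subalgebra generated by $C^\infty(M)$ and the positions, and $\{\cA,\cA\}=0$.

\subsection{The momentum grading}
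Choose a splitting of $D$. Let $x$ denote coordinates on $M$ and $y_I$ the split coordinates of support $I$, with conjugates $\xi$ and $\eta_I$. Under a change of split coordinates, each of the families $y_I$ and $\eta_I$ transforms linearly over $C^\infty(U)$. The new $\xi$ are $C^\infty(U)$-linear combinations of the old $\xi$ and of products $y_I\eta_I$. Each such product contains exactly one momentum. Counting momenta therefore defines a global grading
\[ \cQ=\bigoplus_{r\ge0}\cQ_{[r]},\qquad \cQ_{[0]}=\cA,\qquad \{\cQ_{[r]},\cQ_{[s]}\}\subseteq\cQ_{[r+s-1]} . \]
For $K=K_k$ this is the grading by $k$-degree, which does not involve the splitting.

\begin{lemma}\label{lem:quadratic}
Every element of degree $\one+e_i$ lies in $\cQ_{[0]}\oplus\cQ_{[1]}\oplus\cQ_{[2]}$.
\end{lemma}
\begin{proof}
In a monomial of degree $\one+e_i$, the index $i$ lies in the supports of two factors, and every other index lies in the support of one. So only one pair of factors has intersecting supports. By Lemma \ref{lem:comb}(a), three momenta would give three such pairs.
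\end{proof}

\subsection{Derivations and brackets}
For $X\in\cQ_{[1]}$, $\Pi\in\cQ_{[2]}$ and $f,g\in\cA$, put
\[ \dd_Xf=\{X,f\},\qquad b_\Pi(f,g)=\{\{f,\Pi\},g\}. \]

\begin{lemma}\label{lem:derived}
Let $i\in N$ be such that $\la e_i,e_i\ra=1$.
\begin{enumerate}
\item An element of $\cQ$ whose bracket with $\cA$ vanishes lies in $\cA$.
\item For $q\in\Z^N$, the map $X\mapsto\dd_X$ is a bijection from the elements of $\cQ_{[1]}$ of degree $\one+q$ onto the derivations of $\cA$ of degree $q$.
\item The map $\Pi\mapsto b_\Pi$ is a bijection from the elements of $\cQ_{[2]}$ of degree $\one+e_i$ onto the brackets on $\cA$ of degree $e_i-\one$.
\item For such $X$ and $\Pi$, the derivation $\dd_X$ is a derivation of $b_\Pi$ if and only if $\{X,\Pi\}=0$, and $b_\Pi$ is a Gerstenhaber bracket if and only if $\{\Pi,\Pi\}=0$.
\end{enumerate}
For $\cQ=\cP$, part {\rm(d)} also holds when $X$ and $\Pi$ are each a sum of such elements of the same total degree.
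\end{lemma}
\begin{proof}
Let $z^\mu$ be the positions in a split chart, and $\zeta_\mu$ the momenta, with signs chosen so that $\{\zeta_\mu,z^\nu\}=\delta_\mu^\nu$.

(a) This holds because $\{z^\mu,\cdot\}=\pm\partial/\partial\zeta_\mu$.

(b) Injectivity follows from (a). A derivation $\delta$ is locally $\dd_X$ for $X=\sum_\mu\delta(z^\mu)\zeta_\mu$, and the local solutions glue by injectivity.

(c) The operator $b_\Pi(f,\cdot)=\dd_{\{f,\Pi\}}$ is a derivation of the right degree. Put $P=\deg f-\one$ and $Q=\deg g-\one$. By skew-symmetry, and by the Jacobi identity with $\{f,g\}=0$,
\begin{align*}
b_\Pi(f,g)&=-(-1)^{\la P+e_i,Q\ra}\{g,\{f,\Pi\}\},\\
\{f,\{g,\Pi\}\}&=(-1)^{\la P,Q\ra}\{g,\{f,\Pi\}\}.
\end{align*}
Hence
\[ b_\Pi(f,g)=(-1)^{\la P,Q\ra+\la e_i,P+Q\ra}\,b_\Pi(g,f), \]
which is the required skew-symmetry because $\la e_i,e_i\ra=1$. Locally, $b_\Pi(z^\mu,z^\nu)$ is a nonzero constant times the coefficient of $\zeta_\mu\zeta_\nu$ in $\Pi$. The monomial $\zeta_\mu^2$ vanishes exactly when $\la P,P\ra=1$ for $P=\deg z^\mu-\one$. This is also exactly when skew-symmetry forces $b(z^\mu,z^\mu)=0$. So the map is bijective locally, hence globally.

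(d) Expand $\{X,\{\{f,\Pi\},g\}\}$ by the Jacobi identity. The terms in which $X$ acts on $f$ and on $g$ form the right side of \eqref{eq:derb}, and the remaining term is $\pm\{\{f,\{X,\Pi\}\},g\}$. By two applications of (a), this vanishes for all $f,g$ if and only if $\{X,\Pi\}=0$.

Taking $X=\{f,\Pi\}$, we see that $b_\Pi$ is a Gerstenhaber bracket if and only if
\[ \{\{f,\Pi\},\Pi\}=\tfrac12\{f,\{\Pi,\Pi\}\} \]
vanishes for all $f$. By (a), this means $\{\Pi,\Pi\}=0$. For the super rule, the argument uses only total degrees.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\delta$ be a derivation of the product and of the bracket of $\cP$, of degree $q$ with $q_k=0$ for some $k$. Then $\delta=\{F,\cdot\}$ for a unique $F$ of degree $\one+q$.
\end{lemma}
\begin{proof}
Take $K=K_k$, so that $\delta$ preserves the momentum grading. By Lemma \ref{lem:derived}(b) there is a unique $F$ of degree $\one+q$ such that $\delta'=\delta-\{F,\cdot\}$ vanishes on $\cP_{[0]}$. For $X\in\cP_{[1]}$ and $f\in\cP_{[0]}$ we have $\{\delta'X,f\}=\delta'\{X,f\}=0$, so $\delta'X=0$. Since $\cP_{[0]}$ and $\cP_{[1]}$ generate $\cP$, it follows that $\delta'=0$.
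\end{proof}

\section{Multiple Lie algebroids}\label{sec:main}
\subsection{The Hamiltonian of a structure}
By Lemma \ref{lem:thin}, the components of degree $\one+e_i$ of $\cP$ and of all $\cP_R$ with $i\in R$ are canonically identified. We call their elements \emph{Hamiltonians of type $i$}. By Proposition \ref{prop:bracket}, the bracket of Hamiltonians $H_i,H_j$ may be computed in any $\cP_R$ with $i,j\in R$, and up to sign in $\cP$.

\begin{proposition}\label{prop:ham}
The formula
\begin{equation}\label{eq:ham}
\{f,g\}_{\pi_i}=\{\{f,H_i\},g\}\quad\text{in }\cP_{\{i\}},\qquad f,g\in\cS(D^{(i)}),
\end{equation}
defines a bijection between structures $\pi_i$ of type $i$ and Hamiltonians $H_i$ of type $i$ with $\{H_i,H_i\}=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:derived}(c),(d) with $\cQ=\cP_{\{i\}}$ and $K=K_i$. Then $\cA=\cS(D^{(i)})$, and every Hamiltonian of type $i$ lies in $\cQ_{[2]}$. For brackets of degree $e_i-\one$ on $\cA$, all exponents in the sign rule vanish. So these brackets are the bivector fields of that degree on $D^{(i)}$, and the Gerstenhaber brackets are the Poisson structures among them.
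\end{proof}

\begin{proposition}\label{prop:compat}
For $i\ne j$, the structures $\pi_i$ and $\pi_j$ are compatible if and only if $\{H_i,H_j\}=0$.
\end{proposition}
\begin{proof}
Take $\cQ=\cP_{\{i,j\}}$ and $K=K_i$, so that $H_i\in\cQ_{[2]}$ and $H_j\in\cQ_{[1]}$. The subalgebra $\cA$ is locally free on the coordinates of $D^{(i)}$. Those of $B_{ij}$ are central, and the fiber coordinates of $D^{(i)}\to B_{ij}$ anticommute. Thus $\cA$ consists of the sections of $\wedge L_i$ with polynomial coefficients, and the $j$-degree is the exterior degree.

The bracket $b_{H_i}$ obeys the sign rules of a Schouten bracket. On elements of $j$-degree at most $1$ it equals $\{\cdot,\cdot\}_{\pi_i}$, by \eqref{eq:ham} and Proposition \ref{prop:bracket} for $\{i\}\subseteq\{i,j\}$. Hence it is the Schouten bracket of $L_i$.

Next we identify $\dd=\dd_{H_j}$. Let $s,s'$ be polynomial sections of $L_j$, that is, elements of $(i,j)$-degree $(1,0)$. Then $\iota_s=\{s,\cdot\}$ is an odd derivation of $\cA$ of exterior degree $-1$. By Proposition \ref{prop:bracket} for $\emptyset\subseteq\{i,j\}$, it is the contraction defined by the pairing \eqref{eq:pairing}. The Jacobi identity, together with \eqref{eq:ham} for $\pi_j$ and Proposition \ref{prop:bracket} for $\{j\}\subseteq\{i,j\}$, gives
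\[ \iota_s\dd f=\{\{s,H_j\},f\}=\{s,f\}_{\pi_j},\qquad
[[\iota_s,\dd],\iota_{s'}]=\iota_{\{s,s'\}_{\pi_j}} \]
for $f\in\cS(B_{ij})$. These are Cartan's formulas, which characterize the Chevalley--Eilenberg differential of $L_j$.

The bialgebroid condition may be checked on coordinates, and hence on $\cA$. By Lemma \ref{lem:derived}(d), it holds if and only if $\{H_j,H_i\}=0$.
\end{proof}

\subsection{The Weil algebras of a multiple Lie algebroid}
\begin{theorem}\label{th:main}
Fix a self-dual complex $K$, a splitting of $D$, and a subset $\Lambda\subseteq N$. There are bijections between
\begin{enumerate}
\item families of pairwise compatible structures $\pi_i$, $i\in\Lambda$,
\item sums $H=\sum_{i\in\Lambda}H_i\in\cP$ of Hamiltonians of type $i$ with $\{H,H\}=0$,
\item curved structures $(b,\dd,\phi)$ of type $\Lambda$ on $\W(D^K)$.
\end{enumerate}
The component $(b_i,\dd_i,\phi_i)$ depends only on $\pi_i$.
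\end{theorem}
\begin{proof}
In $\cP$ we have $\{H_i,H_j\}=\{H_j,H_i\}$. This element has degree $\one+e_i+e_j$, which determines the unordered pair $i,j$. So $\{H,H\}=0$ if and only if all $\{H_i,H_j\}$ vanish, and Propositions \ref{prop:ham} and \ref{prop:compat} give the bijection between (a) and (b).

By Lemma \ref{lem:quadratic}, any sum of Hamiltonians with types in $\Lambda$ is uniquely of the form
\begin{equation}\label{eq:decomp}
H=\Pi+X-\phi,\qquad \Pi\in\cP_{[2]},\quad X\in\cP_{[1]},\quad \phi\in\cP_{[0]} .
\end{equation}
By Lemma \ref{lem:derived}(b),(c), the assignment $H\mapsto(b,\dd,\phi)=(b_\Pi,\dd_X,\phi)$ is a bijection onto the set of all triples of a bracket, a derivation and an element with components of the prescribed degrees. The components of $\{H,H\}$ of momentum degree $3,2,1,0$ are
\[ \{\Pi,\Pi\},\qquad 2\{X,\Pi\},\qquad \{X,X\}-2\{\phi,\Pi\},\qquad -2\{X,\phi\}. \]
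By Lemma \ref{lem:derived}(d), the first two vanish if and only if $b$ is a Gerstenhaber bracket and $\dd$ is a derivation of $b$. Under Lemma \ref{lem:derived}(b), the third corresponds to the derivation $2\dd^2-2b(\phi,\cdot)$. The fourth is $-2\,\dd\phi$. So the last two vanish if and only if \eqref{eq:curved} holds.
\end{proof}

\begin{proof}[Proof of Theorems I and II]
The equivalence (a)$\Leftrightarrow$(b) of Theorem I was noted in Section \ref{subsec:compatible}. Theorem \ref{th:main} gives (a)$\Leftrightarrow$(e) in Theorem I and (a)$\Leftrightarrow$(c) in Theorem II.

For the remaining parts, take $K=K_k$. The algebra $\W(D^{(k)})$ is concentrated in $k$-degree $0$. This forces $\phi=0$, $\dd_k=0$, and $b_i=0$ for $i\neq k$. A curved structure therefore consists of derivations $\dd_i$, $i\in\Lambda\setminus\{k\}$, with $(\sum\dd_i)^2=0$ and, if $k\in\Lambda$, a Gerstenhaber bracket $b_k$ of which $\sum\dd_i$ is a derivation. Separating degrees gives condition (b) of Theorem II. For $\Lambda=\{i\}$, the complexes $K_k$ and $K_i$ give (c) and (d) of Theorem I.
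\end{proof}

The bracket in Theorem I(d) is easily made explicit. For multilinear functions $f,g$ on $D^{(i)}$ of degrees $p,q$, Proposition \ref{prop:bracket} and equations \eqref{eq:twistbracket} and \eqref{eq:ham}, with $\sigma(e_i,e_i)=0$, give
\begin{equation}\label{eq:explicit}
b_i(f,g)=(-1)^{\sigma(p+e_i-\one,\;q+e_i-\one)}\{f,g\}_{\pi_i}.
\end{equation}

\subsection{Change of splitting}
For $\beta\in\W(D^K)$ of degree $\one$, the \emph{twist} of $(b,\dd,\phi)$ by $\beta$ is the triple
\[ \big(\,b,\ \ \dd+b(\beta,\cdot),\ \ \phi+\dd\beta+\tfrac12b(\beta,\beta)\,\big). \]
The operator $\ad_\beta=\{\beta,\cdot\}$ has degree $0$ and lowers the momentum degree. So $\Phi=\exp(\ad_\beta)$ is an automorphism of $\cP$ that preserves the bracket and fixes $\W(D^K)$ pointwise. Applying it to \eqref{eq:decomp} gives
\[ \Phi(H)=\Pi+\big(X+\{\beta,\Pi\}\big)-\big(\phi+\dd\beta+\tfrac12b(\beta,\beta)\big). \]
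Thus the twist is the triple associated with $\Phi(H)$. In particular, twisting is an action of the additive group of such $\beta$ on curved structures.

\begin{proposition}\label{prop:twist}
The curved structures obtained from $(\pi_i)_{i\in\Lambda}$ by two splittings of $D$ differ by a twist.
\end{proposition}
\begin{proof}
Let $\Eu$ act as multiplication by $r$ on $\cP_{[r]}$ for the first splitting, and define $\Eu'$ likewise for the second. Both are derivations of the product, and both satisfy
\[ \Eu\{x,y\}=\{\Eu x,y\}+\{x,\Eu y\}-\{x,y\}. \]
By Lemma \ref{lem:inner}, $\Eu-\Eu'=\ad_\beta$ for some $\beta$ of degree $\one$. This operator vanishes on $\W(D^K)$, so $\beta\in\W(D^K)$ by Lemma \ref{lem:derived}(a). From $[\Eu,\ad_\beta]=-\ad_\beta$ we obtain $\Eu\Phi=\Phi(\Eu-\ad_\beta)=\Phi\Eu'$. Hence the triple of $H$ for the second splitting is the triple of $\Phi(H)$ for the first.
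\end{proof}

\section{Natural polarizations}\label{sec:nat}
The infinitesimal automorphisms of $D$ are its vector fields of degree $0$. Their cotangent lifts are the Hamiltonian vector fields $X_h$ of the functions $h\in\cS(\TT)$ of degree $\one$. Thus a polarization $F\subseteq T\TT$ is natural if and only if $[X_h,\Gamma(F)]\subseteq\Gamma(F)$ for all such $h$. Let $F_K$ be the vertical bundle of $\TT\to D^K$. It is a natural polarization, because $X_h$ preserves degrees and therefore projects to $D^K$.

For $m\in M$, the scalar multiplications decompose $T_m\TT$ into subspaces $T_m^I$, $I\subseteq N$. The subspace $T^I_m$ is spanned by the $\partial/\partial z$ for the coordinates $z$ of support $I$.

\begin{lemma}\label{lem:forms}
Let $F$ be a polarization and $m\in M$. Then $F_m$ is the direct sum of the spaces $F_m^I=F_m\cap T^I_m$. Every covector in $(T_m^I)^*\subseteq T^*_m\TT$ that annihilates $F_m$ extends to a $1$-form of degree $e_I$ that annihilates $F$.
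\end{lemma}
\begin{proof}
Extend a covector annihilating $F_m$ to a $1$-form $\theta$ annihilating $F$. Put $\kappa_t=\prod_i\kappa^i_{t_i}$. The forms $\kappa_t^*\theta$ depend smoothly on $t\in\R^N$, and they annihilate $F$ when all $t_i>0$. Hence their Taylor coefficients at $t=0$ annihilate $F$. The coefficient of $t^{e_I}$ is homogeneous of degree $e_I$, and its value at $m$ is the component of $\theta_m$ in $(T^I_m)^*$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:hessian}
Let $F$ be a natural polarization, and let $h$ be a monomial of degree $\one$ in Darboux coordinates centered at $m\in M$. Then $\partial_Y\partial_Zh=0$ identically, for all $Y,Z\in F_m$ regarded as constant vector fields.
\end{lemma}
\begin{proof}
We may assume that $h$ has $r\ge2$ factors, counting base coordinates. Extend $Y,Z$ to sections $\tilde Y,\tilde Z$ of $F$, and let $\omega$ be the symplectic form. Since $F$ is natural and Lagrangian,
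\[ 0=\omega([X_h,\tilde Y],\tilde Z)=\omega(\partial_{X_h}\tilde Y,\tilde Z)\pm\operatorname{Hess}(h)(\tilde Y,\tilde Z). \]
The first term vanishes at $m$ to order at least $r-1$. The Taylor component of order $r-2$ of the second term is $\pm\partial_Y\partial_Zh$.
\end{proof}

\begin{proof}[Proof of Theorem III]
(a) Let $F$ be a natural polarization, and fix $m\in M$. By hypothesis there are coordinates of every support $I\neq\emptyset,N$. There are also coordinates of supports $\emptyset$ and $N$, unless $M$ is a point.

Apply Lemma \ref{lem:hessian} to $h=uv$, where $u,v$ are coordinates with supports $I,I^c$. It gives $\dd u(Y)\,\dd v(Z)=0$ for all $Y\in F^I_m$ and $Z\in F_m^{I^c}$. So one of $F_m^I$, $F_m^{I^c}$ is zero. Since $\dim T^I_m=\dim T^{I^c}_m$ and $F_m$ has half the dimension of $T_m\TT$, the other is the whole weight space. Let $K$ be the family of all $I$ with $F^I_m=0$, omitting $N$ if $M$ is a point. Then $K$ contains exactly one member of each complementary pair.

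Suppose that $J\subsetneq I$ with $I\in K$ and $J\notin K$. Choose coordinates $u,v,w$ with supports $I^c$, $J$ and $I\setminus J$. (If $M$ is a point then $\emptyset\in K$, so these three disjoint sets are nonempty and the coordinates exist.) As $I^c$ and $J$ are not in $K$, both $\partial/\partial u$ and $\partial/\partial v$ lie in $F_m$. But $h=uvw$ has degree $\one$ and $\partial_u\partial_vh\neq0$, contradicting Lemma \ref{lem:hessian}. Hence $K$ is a self-dual complex.

Let $z$ be a position for $K$, with support $I$. By Lemma \ref{lem:forms}, $\dd z|_m$ extends to a $1$-form of degree $e_I$ annihilating $F$. A $1$-form of this degree involves only differentials of coordinates with support in $I$, so it annihilates $F_K$ as well. The forms so obtained are independent near $m$, and their number is $\frac12\dim\TT$. Thus $F=F_K$ near $m$. By invariance under scalar multiplication, $F=F_K$ over a neighborhood of $m$ in $M$.

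The complex $K$ can be read off from $F_K$ at any point of $M$. So the $F_K$ are pairwise distinct, and $K$ is locally constant as a function of $m$. As $M$ is connected, (a) follows.

(b) The vector fields $X_h$ commute with $\kappa^i_t$, so they are tangent to its fixed point set $D^{(i)}$. This is the image of a section of $\TT\to D^{K_i}$.

Suppose that $K$ is not principal. Choose sections $u_i$ of $S^{\{i\}}(\TT)$, $i\in N$, all nonzero at some point of $M$. By Lemma \ref{lem:comb}(b), $h=u_0u_1\cdots u_n$ is the pullback of a function on $D^K$. So $X_h$ is tangent to the fibers of $\TT\to D^K$. It is nowhere zero on the fiber over any point where that function has nonzero differential. It therefore cannot be tangent to the image of a section.

For the last assertion, let $M$ be a point and let all building bundles of $D$ have rank $2$. Choose nonzero $u_i\in S^{\{i\}}(\TT)$, and $u_1'\in S^{\{1\}}(\TT)$ independent of $u_1$. Put
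\[ H_1=-u_0\,u_1u_1'\,u_2\cdots u_n\in\cP,\qquad H_2=\dots=H_n=0. \]
For non-principal $K$, the element $H=H_1$ lies in $\W(D^K)$. Hence $\{H,H\}=0$, and $H$ defines an $n$-fold Lie algebroid. For every splitting its triple is $(0,0,-H_1)$, and $H_1\neq0$.
\end{proof}

\begin{remark}
The hypothesis on the building bundles cannot be omitted. For a double vector bundle $D=A\times_MB$ with zero core, the projection $T^*D\to A^*\times_MB^*$ is a natural Lagrangian fibration. Its positions include coordinates of supports $\{0,1\}$ and $\{0,2\}$, which lie in no common self-dual complex. Theorem III shows that such extra polarizations do not persist for general $D$.
\end{remark}

\section{Applications, connections with other work}\label{sec:app}
\subsection{Representations up to homotopy}\label{subsec:ruth}
Let $n=2$, and let $D$ have sides $A,B$ and core $C$, with $\kappa^1$ scaling $A$. The only non-principal complex is $K=\{\emptyset,\{0\},\{1\},\{2\}\}$. For this complex,
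\[ D^K=C^*\times_MA\times_MB,\qquad \W(D^K)=\Gamma\big({\wedge}(C\oplus A^*\oplus B^*)\big). \]
For degree reasons, $b_1$ is a pairing of $C$ with $B^*$, that is, a bundle map $\partial\colon C\to B$. The derivation $\dd_1$ consists of an anchor and a skew-symmetric bracket on $A$, together with $A$-connections on $C$ and $B$. Finally, $\phi_1$ is a section of $\wedge^2A^*\otimes\operatorname{Hom}(B,C)$.

The axioms of a curved structure say that $A$ is a Lie algebroid, that $\partial$ is parallel, that the curvatures of the two connections are the two composites of $\partial$ and $\phi_1$ (up to sign), and that $\phi_1$ is closed. Theorem I(e) thus recovers the correspondence of Gracia-Saz and Mehta \cite{GM} between $\VB$-algebroids and $2$-term representations up to homotopy.

Now suppose that structures of types $1$ and $2$ are given. The algebra has four kinds of generators: functions, and sections of $C$, $A^*$, $B^*$. The mixed part of the Jacobi identity for $b_1+b_2$ vanishes for degree reasons. The mixed part of \eqref{eq:derb} has degree $-e_0$, so it gives four equations, on pairs consisting of a section of $C$ and a generator. The mixed parts of \eqref{eq:curved} are
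\[ [\dd_1,\dd_2]=b_1(\phi_2,\cdot)+b_2(\phi_1,\cdot),\qquad \dd_1\phi_2+\dd_2\phi_1=0, \]
and they give four equations and one equation, respectively. These nine equations play the role of the matched pair conditions (M1)--(M9) in the preprint version of \cite{GJMM}. So the three descriptions in \cite{MP} and the one in \cite{GJMM} correspond to the four self-dual complexes on three points.

\subsection{Triple and higher Lie algebroids}
The sets not in a self-dual complex form a maximal intersecting family, and conversely. For $n=1,\dots,5$ there are $2,4,12,81,2646$ such families \cite{BMMV}. For odd $n$, one obtains a self-dual complex by taking all sets of size less than $(n+1)/2$ and one set from each complementary pair of size $(n+1)/2$. This already gives $2^{\binom{n}{(n-1)/2}}$ complexes.

Other examples come from weights $w_i\geq0$ for which no subset of $N$ has exactly half the total weight: let $K$ consist of the subsets with less than half. For even $n$ and equal weights, $\W(D^K)$ is generated in total degrees at most $n/2$, whereas $\W(D)$ in general needs generators up to degree $n$.

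For $n=3$, the twelve complexes come from the permutations of the weights $(1,0,0,0)$, $(1,1,1,0)$ and $(2,1,1,1)$. For the last of these, $\W(D^K)$ is generated by the multilinear functions on the three lower faces $\kappa^i_0(D)$ and by the sections of the ultracore $V^{\{1,2,3\}}(D)^*$. For $i=1,2,3$, the bracket $b_i$ is a bundle map from the ultracore to the core of the $i$-th lower face.

\subsection{Recovering \texorpdfstring{$D$}{D} from a Weil algebra}
Each Weil algebra determines the bundle $D$ as well as the structures on it. Fix $K$ and $\Lambda$. Consider $N$-fold vector bundles $E$ with $V^I(E)=0$ for $I\notin K$, equipped with a curved structure of type $\Lambda$ on $\W(E)$. Call two of these \emph{equivalent} if an isomorphism of $N$-fold vector bundles carries one structure to a twist of the other.

\begin{corollary}
The assignment $D\mapsto D^K$ induces a bijection from the isomorphism classes of $n$-fold vector bundles with pairwise compatible structures $\pi_i$, $i\in\Lambda$, onto these equivalence classes.
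\end{corollary}
\begin{proof}
The map is well defined by Proposition \ref{prop:twist}. Given $E$, put $V^I=V^I(E)$ for nonempty $I\in K$, and $V^{I^c}=(V^I)^*$. Let $D$ be the split $n$-fold vector bundle with building bundles $V^I$, $\emptyset\ne I\subseteq\{1,\dots,n\}$. Then $D^K$ has the same building bundles as $E$, so the two are isomorphic by the existence of splittings. Surjectivity now follows from Theorem \ref{th:main}.

For injectivity, suppose that $D$ and $\tilde D$ give equivalent structures. The algebra $\cP$ is the free super-commutative algebra over $\cP_{[0]}=\W(D^K)$ on the module $\cP_{[1]}$. By Lemma \ref{lem:derived}(b), this module consists of the derivations of $\W(D^K)$, shifted in degree, and the bracket is given on generators by evaluation and commutator. So the isomorphism $\W(D^K)\to\W(\tilde D^K)$ extends to an isomorphism $\cP\to\tilde\cP$ preserving brackets and momentum gradings. Composing with a suitable $\exp(\ad_\beta)$, we obtain a bracket-preserving isomorphism $\Psi$ of degree $0$ with $\Psi(H)=\tilde H$.

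The restriction of $\Psi$ to the multilinear functions on $D$ preserves products of functions with disjoint supports. It therefore defines, in coordinates, an isomorphism $\tilde D\to D$. The map $\cP\to\tilde\cP$ induced by its cotangent lift agrees with $\Psi$ on $\W(D)$. By Lemma \ref{lem:derived}(b) for $K_0$, the two maps agree in $0$-degree one, and hence everywhere. So the isomorphism $\tilde D\to D$ matches the Hamiltonians, and with them the structures $\pi_i$.
\end{proof}

\subsection{Drinfeld doubles}
Call $D$ an \emph{$n$-fold Lie bialgebroid} if it carries pairwise compatible structures of all $n+1$ types. For $n=1$ this is a Lie bialgebroid; for $n=2$ see \cite{BCH}. Voronov \cite[Section 6]{Vor12} proposed as a general principle that the double of such an object should be an $(n+1)$-fold Lie bialgebroid with a symplectic structure. The following is a precise form of this principle in terms of Mackenzie's conditions. Its super-geometric counterpart is the theory of Drinfeld $n$-tuples in \cite{GR}.

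\begin{corollary}
The $n$-fold Lie bialgebroid structures on $D$ are in bijection with the $(n+1)$-fold Lie bialgebroid structures on $T^*D$ whose Poisson structure on $T^*D$ itself is the canonical one.
\end{corollary}
\begin{proof}
Apply Theorems I and II to $\TT$ in place of $D$. Comparing \eqref{eq:explicit} with \eqref{eq:twistbracket}, we see that the Gerstenhaber bracket on $\W(\TT)=\cP$ defined by the canonical Poisson structure is $\{\cdot,\cdot\}$. So the structures on $T^*D$ in question are families of super-commuting differentials $\dd_i$ of degree $e_i$ on $\cP$, $i\in N$, that are derivations of $\{\cdot,\cdot\}$.

By Lemma \ref{lem:inner}, a derivation of the product and the bracket of degree $e_i$ is $\{H_i,\cdot\}$ for a unique Hamiltonian of type $i$. We have $[\dd_i,\dd_j]=\{\{H_i,H_j\},\cdot\}$. Since $\{H_i,H_j\}$ has positive $0$-degree, Lemma \ref{lem:derived}(a) for $K_0$ shows that this commutator vanishes if and only if $\{H_i,H_j\}=0$. Now apply Propositions \ref{prop:ham} and \ref{prop:compat}.
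\end{proof}

\end{document}
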